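# A SMOOTH QUANTUM FLOW WITHOUT QUANTIZATION

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the Bohr–Sommerfeld and Dirac quantization rules cannot be deduced from smoothness of the probability flow, even for a free particle. For every real $\nu\notin\mathbb Z$ and every finite time interval we construct a normalized finite-energy solution of the free Madelung equations with circulation $2\pi\hbar\nu$. Its density, current and stress tensor are infinitely differentiable everywhere, including the vortex. The vortex moves along a Weierstrass-type path, on which the density vanishes to infinite order.

**Introduction**

Perepelkin, Sadovnikov and Inozemtseva [1] start from the continuity equation and obtain the Bohr–Sommerfeld and Dirac rules from the Riemann surface of $\operatorname{Ln}\Psi$. A circuit around a vortex moves the phase through an integer number of sheets. This integer comes from assuming that $\Psi$ is single-valued. Takabayasi [2] and Wallstrom [3] pointed out that the hydrodynamic equations contain no such assumption, and admit vortices of any real index $\nu$.

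These non-integer vortices are singular, since the density behaves as $r^{2|\nu|}$. It is therefore natural to seek quantization in regularity. Hushwater [4] argued that such solutions are spurious. Schmelzer [5] proposed the condition that the Laplacian of the density be finite and positive at its zeros. Reddiger and Poirier [6] constructed explicit non-quantized solutions, again singular at the vortex, and argued for a distributional formulation of the equations. Khesin and Modin [7] described the quantization condition geometrically for wave functions with nondegenerate zeros.

In the present work we prove that smoothness alone is not enough. Our non-quantized flow is $C^\infty$ and satisfies the conservation laws classically at every point. To our knowledge it is the first such example. Its zero is degenerate, so there is no conflict with [5,7].

Passing from one frequency to the next at ever smaller scales is familiar from counterexamples to unique continuation [8,9], where the transition is driven by a specially chosen potential. Here the potential is zero, and the transition is driven by the motion of the branch point. We also use the Morawetz multiplier [10], Kondrat'ev's expansion at a singular point [11], the complex Goursat problem [12], Padé approximation and Nash–Moser smoothing [13].

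The paper is arranged as follows. §1 states the theorem and the inductive step behind it. §2 solves the equation around a smoothly moving branch point. §3 describes that solution in complex variables. §4 constructs fast waves with prescribed behaviour near the branch point. §5 uses them to displace the branch point and completes the inductive step. §6 passes to the limit and treats the vortex and the Dirac string.

## § 1 Multivalued flows and the result

Set $\hbar=m=1$, $z=x_1+ix_2$ and $P=i\partial_t+\frac12\Delta$. Fix $0<\alpha<1$, and let $X(t)$ be real and continuous.

An *$X$-function* is a smooth function of $t$ and of a point on the Riemann surface of $\operatorname{Ln}(z-X(t))$ that is multiplied by $e^{2\pi i\alpha}$ after one circuit. We cut along the real axis to the left of $X(t)$. Sobolev norms are sums of the usual norms over the half-planes $\pm x_2>0$, and $\|\cdot\|$ is the space-time $L^2$ norm. Outside a tube containing two paths, the two classes of functions coincide.

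The quantities

$$\varrho=|\Psi|^2,\qquad \vec J=\operatorname{Im}(\bar\Psi\nabla\Psi),\qquad \Sigma=\operatorname{Re}(\nabla\Psi\otimes\nabla\bar\Psi)\tag{1}$$

are single-valued. If $P\Psi=0$, they satisfy the free Madelung equations

$$\partial_t\varrho+\operatorname{div}\vec J=0,\qquad \partial_t\vec J+\operatorname{div}\Sigma=\tfrac14\nabla\Delta\varrho .\tag{2}$$

Where $\varrho>0$, the velocity $\vec J/\varrho$ is irrotational and $\Sigma=(\vec J\otimes\vec J+\frac14\nabla\varrho\otimes\nabla\varrho)/\varrho$.

Take $k_0\ge k_*$, where $k_*$ is a large absolute constant, and put

$$k_{n+1}=k_n^{5/3},\qquad X_n(t)=\sum_{j=1}^n k_j^{-1.1}\cos(k_j^2t),\qquad X_0=0 .\tag{3}$$

The limit $X_\infty$ is a lacunary series, Hölder continuous with exponent $0.55$.

**Theorem.** *Let $T>0$, $\nu\in\mathbb R\setminus\mathbb Z$ and $\alpha\equiv\nu \pmod 1$. There is an $X_\infty$-function $\Psi$ with $P\Psi=0$ and $\int\varrho\,dx=1$ for $0\le t\le T$, with all derivatives in $L^2$, and with the following properties.*

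*(a) The fields (1) belong to $C^\infty([0,T]\times\mathbb R^2)$, vanish to infinite order at $z=X_\infty(t)$, and satisfy (2) everywhere.*

*(b) On a fixed circle, $\varrho>0$ and $\oint(\vec J/\varrho,d\vec r)=2\pi\nu$ for all $t\in[0,T]$. Hence at no time do $\varrho,\vec J$ come from a single-valued wave function.*

*(c) If $\nu$ exceeds an absolute constant $\nu_0$, then $k_0$ and $\Psi$ can be chosen so that $\varrho,\vec J$ are arbitrarily close, uniformly, to those of the normalized singular vortex proportional to $z^\nu(1+it)^{-\nu-1}e^{-|z|^2/(2+2it)}$.*

Let $\lambda_n=k_n^{3/2}$. The tubes $\mathcal T_n=\{|z-X_n(t)|\le1/\lambda_n\}$ are nested neighbourhoods of the limit path. Let $\mathcal F_n$ consist of the $X_n$-functions with all derivatives in $L^2$ that vanish on $\mathcal T_n$ and for $t\notin[-1,T+1]$. Put

$$\|f\|_{s,n}=\sum_{j+|\beta|\le s}\lambda_n^{-2j-|\beta|}\|\partial_t^j\partial_x^\beta f\| .$$

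**Proposition.** *There is an absolute constant $C$ with the following property. Let $\ell\ge1$ be an integer, $f\in\mathcal F_n$ and $k=k_{n+1}$. Then there are $f'\in\mathcal F_{n+1}$ and an $X_{n+1}$-function $u$, vanishing on $\mathcal T_{n+1}$, such that $Pu=f-f'$ for $0\le t\le T$ and*

$$\|f'\|_{s,n+1}\le A_{\ell,s}\,k^{C-9\ell}\|f\|_{s,n}\qquad(s\ge450\ell),\tag{4}$$

$$\|u\|_{H^s([0,T]\times\mathbb R^2)}\le A_{\ell,s}\,k^{C+3s+13\ell}\|f\|\qquad(s\ge0).\tag{5}$$

*The constants $A_{\ell,s}$ depend only on $\ell,s,\alpha,T$.*

The proof occupies §§2–5. There $X=X_n$, $r=|z-X|$ and $\|f\|=1$. Constants in $\lesssim$ and $O(\cdot)$ may depend on $\ell,\alpha,T$ and the number of derivatives, but not on $k$ or $f$. The letter $C$ always denotes an absolute exponent. We say that a derivative *costs* $a$ if each application of it multiplies the stated bound by at most $a$, up to such constants.

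## § 2 Evolution around a moving branch point

We use the scales

$$\lambda=\lambda_n=k^{0.9},\quad \mu=k^{0.95},\quad R=k^{-1.01},\quad d=k^{-1.1},\quad \lambda'=\lambda_{n+1}=k^{1.5}.$$

From (3) §1,

$$|X^{(j)}|\lesssim k^{1.2j-0.66}\qquad(j\ge1).\tag{1}$$

Choose a kernel in $C_0^\infty$ of the unit ball of $\mathbb R^3$, with integral one and vanishing moments of orders $1,\dots,450\ell$. Rescale it to length $k^{-0.92}$ and time $k^{-1.84}$. Let $S$ be convolution with it along local branches. Then $Sf=0$ for $r\le1/(2\lambda)$. Since $\lambda/k^{0.92}=k^{-0.02}$, Taylor's formula gives

$$\|\partial_t^j\partial_x^\beta Sf\|\lesssim k^{0.92(2j+|\beta|)},\qquad \|f-Sf\|_{s,n+1}\lesssim k^{-9\ell}\|f\|_{s,n}\quad(s\ge450\ell).\tag{2}$$

Fix a smooth cutoff $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. As $\sup|X|$ is small, $y=x-X(t)\chi(|x|)e_1$ is a change of coordinates. It straightens the path.

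**Lemma 1.** *The equation $Pv=Sf$ has an $X$-function solution such that, in the coordinates $(t,y)$, all $e^{-t}\nabla\partial_t^jv$ lie in $L^2$ and $\|e^{-t}\partial_t^jv\|\lesssim\mu^{2j}$.*

*Proof.* We solve $(P+i)\phi=g$ with $g=e^{-t}Sf$, and put $v=e^t\phi$.

*Existence.* In the coordinates $x-Xe_1$ we have $P=i\partial_t-H_0-i\dot X\partial_1$, where $H_0$ is the Friedrichs realization of $-\Delta/2$. Project the equation on a bounded spectral subspace of $H_0$ and solve the resulting ordinary differential equation forward in time. Pairing with $\phi$ gives

$$\|\phi\|^2\le|\langle g,\phi\rangle|,\qquad \|\nabla\phi\|^2\lesssim\|\partial_t\phi\|\|\phi\|+k^{1.08}\|\phi\|^2+|\langle g,\phi\rangle| .\tag{3}$$

Differentiating the equation $j$ times in $t$ adds sources involving $\nabla\partial_t^{j'}\phi$ with $j'<j$. By (3), induction and absorption, every $\|\partial_t^j\phi\|$ and $\|\nabla\partial_t^j\phi\|$ is bounded by some power of $k$, uniformly in the projection. A weak limit solves the equation. It is smooth off the path by elliptic regularity.

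*High frequencies.* In the coordinates $(t,y)$ write $P=i\partial_t+\frac12\Delta_y+B$. The coefficients of $B$ are supported in $|y|\le3$. The second-order ones are supported in $\Omega=\{\frac12\le|y|\le3\}$ and have time derivatives $O(k^{0.54})$. The first-order ones are $O(k^{0.54})$ and have time derivatives $O(k^{1.74})$. Each further time derivative costs $k^{1.2}$.

For $\Lambda\ge\mu^2=k^{1.9}$, let $\Pi$ be a smooth Fourier multiplier in $t$ at scale $\Lambda$, supported in $[\Lambda/8,8\Lambda]$ or in its negative. By (2), $\Pi g=O(\Lambda^{-\infty})$. All estimates below hold up to such terms. The function $\psi=\Pi\phi$ has source $g_\Lambda=[B,\Pi]\phi$, supported in $|y|\le3$. Write $\langle y\rangle=(1+|y|^2)^{1/2}$ and $\|\psi\|_w=\|\langle y\rangle^{-3/2}\psi\|$. The two identities behind (3) give

$$\|\psi\|^2+\Lambda^{-1}\|\nabla\psi\|^2\lesssim\|g_\Lambda\|\|\psi\|_w .\tag{4}$$

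Pair the equation with $\langle y\rangle^{-3}\psi$. Since the frequencies of $\psi$ have one sign,

$$\Lambda\|\psi\|_w^2\lesssim\|\nabla\psi\|_w^2+\Lambda^{-1}\|g_\Lambda\|^2 .\tag{5}$$

Now regard $a=\langle y\rangle$ as a function of $(t,x)$. Its Hessian is $\gtrsim\langle y\rangle^{-3}$, and $\partial_t\nabla a=O(k^{0.54})$ is supported in $|x|\le2$. Multiplying the momentum balance by $\nabla a$ gives the Morawetz identity

$$\iint\nabla^2a(\nabla\psi,\nabla\bar\psi)=\iint\Big[\tfrac14\Delta^2a\,|\psi|^2+(2\nabla a-\partial_t\nabla a)\cdot\operatorname{Im}(\bar\psi\nabla\psi)\Big]+O\Big(\iint|g_\Lambda|(|\nabla\psi|+|\psi|)\Big).$$

The vortex contributes no boundary term. Indeed $\nabla a=O(r)$, and $\|\psi/r\|\lesssim\|\nabla\psi\|$ because the angular momenta lie in $\alpha+\mathbb Z$. So each boundary integrand is $r$ times an integrable function, and its integral tends to zero along a sequence of radii.

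With (4), the identity yields

$$\|\nabla\psi\|_w^2\lesssim\|g_\Lambda\|\big(\|\nabla\psi\|_w+\Lambda^{1/2}\|\psi\|_w\big)+k^{0.54}\|\psi\|_w\|\nabla\psi\|_w .$$

By (5) and $k^{0.54}\ll\Lambda^{1/2}$, the last term can be absorbed. Adding the interior elliptic estimate, we obtain

$$\mathcal N(\psi):=\Lambda^{1/2}\|\psi\|_w+\|\nabla\psi\|_w+\Lambda^{-1/2}\|\nabla^2\psi\|_{L^2(\mathbb R\times\Omega)}\lesssim\|g_\Lambda\| .$$

Let the symbol of $\tilde\Pi$ equal one near the support of that of $\Pi$. For a coefficient $c$ of $B$ we have $\|[c,\Pi]\|\lesssim\Lambda^{-1}\sup|\partial_tc|$ and $\|\Pi c(1-\tilde\Pi)\|\lesssim\Lambda^{-j}\sup|\partial_t^jc|$ for every $j$. Hence

$$\mathcal N(\Pi\phi)\lesssim\Lambda^{-1}(k^{0.54}\Lambda^{1/2}+k^{1.74})\,\mathcal N(\tilde\Pi\phi)+O(\Lambda^{-\infty}).$$

The factor on the right is $O(\Lambda^{-0.08})$. Iterating with nested multipliers and using the polynomial bounds already proved, we get $\mathcal N(\Pi\phi)=O(\Lambda^{-\infty})$. Then (4) gives $\|\Pi\phi\|=O(\Lambda^{-\infty})$. Summation over dyadic $\Lambda\ge\mu^2$, together with $\|\phi\|\lesssim1$, proves the lemma. ∎

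By interior elliptic estimates, $v=O(k^C)$ in $L^2(\{r>R/2,\ -1\le t\le T+1\})$, with laboratory derivatives costing at most $\lambda'^2$ in time and $\lambda'$ in space.

## § 3 The complex form of the equation

Pass to the accelerated frame by

$$(\mathcal GU)(t,x)=\exp\Big(i\dot X(x_1-X)+\tfrac i2\int_0^t\dot X^2\Big)\,U(t,x-Xe_1).$$

Measure $z$ from the vortex and write $\zeta=\bar z$. Then $P\mathcal G=\mathcal GP_b$, where

$$P_b=i\partial_t+2\partial_z\partial_\zeta-b(z+\zeta),\qquad b=\ddot X/2 .$$

Let $z,\zeta$ now be independent variables in $\mathcal A=\{R/8<|z|<8R,\ |\zeta|<8R\}$. Consider holomorphic functions there with multiplier $e^{2\pi i\alpha}$ in $z$. Their $O$-bounds are uniform on $\mathcal A$, with time derivatives costing $k^2$. By Cauchy's estimates, space derivatives cost $1/R$ on the real annulus $R/2<r<3R$.

Since $e^{2\pi i\alpha}\neq1$, the operator $\partial_z$ has a unique inverse in this class. It is $(e^{2\pi i\alpha}-1)^{-1}\oint dz$, taken over the circle starting at $z$. With $\partial_\zeta^{-1}=\int_0^\zeta$, put

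$$Q=\tfrac12\partial_\zeta^{-1}\partial_z^{-1}\big(-i\partial_t+b(z+\zeta)\big),\qquad E=\sum_{j<K}Q^j,\qquad K=10^4\ell,\qquad \varepsilon=(kR)^K=k^{-100\ell}.$$

Each application of $Q$ gains the factor $(kR)^2$.

**Lemma 2.** *Let $F=O(1)$ be independent of $\zeta$. Then $EF=O(1)$ and*

$$P_bEF=\big(i\partial_t-b(z+\zeta)\big)Q^{K-1}F=O(k^2\varepsilon).\tag{1}$$

*If $W=O(1)$, and both $P_bW$ and $W|_{\zeta=0}-F$ are $O(\delta)$, then $W-EF=O(\delta+\varepsilon)$. The same holds with $b=0$.*

*Proof.* The factorization $P_b=2\partial_z\partial_\zeta(1-Q)$ gives (1). It also gives $(1-Q)W=W|_{\zeta=0}+\frac12\partial_\zeta^{-1}\partial_z^{-1}P_bW$. Substitute this into $W=E(1-Q)W+Q^KW$. ∎

A star will denote the exchange $z\leftrightarrow\zeta$. It commutes with $P_b$ and replaces $\alpha$ by $1-\alpha$.

**Lemma 3.** *There are polynomials $h^\pm(t,z)$ of degree less than $K$ in $z$ such that, for $R/2<r<3R$ and $-2\le t\le T+2$,*

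$$\mathcal G^{-1}v=E(z^\alpha h^+)+\big(E(z^{1-\alpha}h^-)\big)^*+O(k^C\varepsilon).\tag{2}$$

*Their coefficients of $z^m$ are $O(k^C\mu^m)$, with time derivatives costing $\mu^2$.*

*Proof.* The function $U=\mathcal G^{-1}v$ solves $P_bU=0$ for $r<1/(2\lambda)$. Rescale space by $\mu$ and time by $\mu^2$. The equation becomes

$$\Delta U=-2i\partial_tU+2\tilde b(z+\zeta)U,\tag{3}$$

where all derivatives of $\tilde b$ are bounded. By Lemma 1 and the Sobolev, Caccioppoli and Hardy inequalities, every $r^{-1}\partial_t^jU$ is $O(k^C)$ in $L^2$ of a fixed disc, uniformly in $t$.

We claim that for each even $p$, on a possibly smaller disc, $U$ is a sum of monomials of degree less than $p$ and a remainder $U_p$. The monomials are $z^{\alpha+m}\zeta^{m'}$ and $\zeta^{1-\alpha+m}z^{m'}$ with $m,m'\ge0$. Their coefficients and the norms $\|r^{-p-1}U_p\|_{L^2}$ are $O(k^C)$, together with all time derivatives.

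The case $p=0$ has just been shown. Insert the expansion of order $p$ into the right side of (3). The monomials are integrated by
$$\Delta(z^{\alpha+m+1}\zeta^{m'+1})=4(\alpha+m+1)(m'+1)z^{\alpha+m}\zeta^{m'}$$
and its mirror image. For the remainder, use Fourier series in the angle and the Mellin transform in $r$. The symbol $(p+2+i\tau)^2-\gamma^2$ is bounded away from zero for $\gamma\in\alpha+\mathbb Z$ and $\tau\in\mathbb R$. So there is a solution with weight $r^{-p-3}$. What is left is harmonic and satisfies the bound with weight $r^{-1}$, hence is a convergent series in $z^{\alpha+m}$ and $\zeta^{1-\alpha+m}$. This proves the claim for $p+2$.

Take $p=K$ and return to the original scale. By elliptic estimates on annuli, the remainder is $O(k^C(\mu R)^K)$ at $r\sim R$. The two families of monomials are linearly independent and $P_b$ does not mix them. Therefore $P_b$, applied to the sum over either family, leaves only monomials of degree at least $K-2$. Lemma 2 now gives (2). ∎

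## § 4 Waves of positive energy

Put $\vartheta=e^{-ik^2t}$. Data containing a positive power of $\vartheta$ can be supplied by waves arriving from far away.

**Lemma 4.** *Let $F=\vartheta^qc(t)(kz)^{\alpha+m}$. Here $q\ge1$ and $m\ge0$ are integers bounded in terms of $\ell$, and $|c^{(j)}|\lesssim\mu^{2j}$ on $[-2,T+2]$. Then there is an $X$-function $V$ on $\{r>R/2,\ -1\le t\le T+1\}$ such that, in $L^2$,*

$$V=O(k^C),\qquad PV=O(k^C\varepsilon),\qquad (V-\mathcal GEF)\big|_{r<3R}=O(k^C\varepsilon).$$

*Derivatives cost at most $\lambda'^2$ in time and $\lambda'$ in space.*

*Proof.* After a partition of unity into $O(\mu^2)$ pieces, we may assume that $c$ is supported in $|t-t_0|\le\mu^{-2}$. Make the Galilean transformation that brings the tangent to the path at $t_0$ to rest at the origin, and shift $t_0$ to $0$. The path becomes $\xi(t)$, with

$$|\xi|\lesssim k^{0.54}|t|\ \text{ for all }t,\qquad |\xi|\lesssim k^{-1.8},\ \ |\dot\xi|\lesssim1\ \text{ for }|t|\le2\lambda^{-2}.$$

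In this frame $\mathcal GEF$ becomes

$$W=\exp\Big(i\dot\xi\big(\tfrac{z+\zeta}2-\xi\big)+\tfrac i2\int^t\dot\xi^2\Big)(EF)(t,z-\xi,\zeta-\xi).$$

The function $EF$ is $\vartheta^q(kz)^\alpha$ times a polynomial in $kz,k\zeta$. The coefficients are bounded, and their time derivatives cost $\mu^2$. So $\vartheta^{-q}W|_{\zeta=0}$ is holomorphic and bounded for $k^{-1.5}\le|z|\le k^{-1}$, with the same cost. Laurent's theorem gives, on $\mathcal A$,

$$W|_{\zeta=0}=\vartheta^q\sum_{\gamma\in\alpha+\mathbb Z,\ |\gamma|\le K}c_\gamma(t)(kz)^\gamma+O(\varepsilon),\qquad |c_\gamma^{(j)}|\lesssim\mu^{2j}\min(1,k^{\gamma/2}).\tag{1}$$

Write $c_\gamma(t)=\int e^{-i\sigma t}\hat c_\gamma(\sigma)d\sigma$. Put $\omega=qk^2+\sigma$ and $p=\sqrt{2\omega}$, and define

$$V_0=\sum_\gamma\int\hat c_\gamma(\sigma)\,\chi(4|\sigma|/k^2)\,e^{-i\omega t}\,\Gamma(\gamma+1)\Big(\frac{2k}p\Big)^\gamma J_\gamma(p|z|)\,e^{i\gamma\arg z}\,d\sigma .\tag{2}$$

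On the support of the integrand, $k\le p\lesssim k$. The function $V_0$ solves $PV_0=0$ exactly for $z\ne0$, and it is $O(1)$ for $|z|\ge R/8$.

The Bessel series writes the spatial factor in (2) as $(kz)^\gamma$ times an entire function of $\omega z\zeta$ equal to one at the origin. Thus $V_0$ extends to $\mathcal A$. Since $\mu\ll k$, its value at $\zeta=0$ is the sum in (1), up to $O(k^{-\infty})$. Lemma 2 with $b=0$ gives

$$V_0-W=O(k^C\varepsilon)\quad\text{on }\mathcal A,\ \text{ for }|t|\le2\lambda^{-2}.\tag{3}$$

Next write $J_\gamma(s)=\sum_\pm e^{\pm is}A_\pm(s)$, with the standard Hankel bounds $|(s\partial_s)^jA_\pm|\lesssim1+s^{-|\gamma|}$. The $\sigma$-derivative of the phase in (2) is $-t\pm|z|/p$, and $\sigma$-derivatives of the amplitude cost $\mu^{-2}$.

In the region $\{|t|\ge\lambda^{-2},\ R/8\le|z|\le k|t|/2\}$, each integration by parts gains $(\mu^2|t|)^{-1}\le k^{-0.1}$. So $V_0=O(k^{-\infty})$ there. When $|z|$ exceeds a large constant times $k$, each integration by parts gains $k/(\mu^2|z|)$. This gives rapid decay and the $L^2$ bound $O(k^C)$. Both arguments apply to derivatives as well.

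Finally put

$$V=\Big[1-\big(1-\chi(\lambda^2|t|)\big)\chi\Big(\frac{4|z|}{k|t|}\Big)\Big]V_0 .$$

The cutoff changes $V_0$ only in the region where it is $O(k^{-\infty})$. For $|t|\le2\lambda^{-2}$, the path and its tangent are much closer than $R$. For $|t|\ge2\lambda^{-2}$, the function $V$ vanishes on a disc containing the tangent and the tube $r\le3R$, and $W=0$. Hence $V$ is an $X$-function for $r>R/2$, and (3) completes the proof. ∎

## § 5 Displacement of the branch point

In the accelerated frame the new branch point is at

$$Y=X_{n+1}-X_n=d\cos k^2t,\qquad 2\vartheta Y/d=1+\vartheta^2 .$$

Put $M=25\ell$, $D=100\ell$ and $N=M+D$. For $|z|>|Y|$ define

$$G=c_0\prod_{m=1}^D(z\partial_z-\alpha+m)\,(z-Y)^{\alpha+N}=\sum_{j\le N}g_jz^{\alpha+j}Y^{N-j}.\tag{1}$$

The differential operator multiplies $z^{\alpha+j}$ by $(j+1)\cdots(j+D)$. Therefore $g_{-1}=\dots=g_{-D}=0$. Since $\binom{\alpha+N}{N}\neq0$, we can choose $c_0$ so that $g_0=1$. Moreover, $G$ is $(z-Y)^{\alpha+M}$ times a homogeneous polynomial of degree $D$ in $z,Y$.

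With $h=h^+$ from Lemma 3, put

$$F'=(2\vartheta/d)^N\,G\,h .$$

*Outside the orbit of the new branch point.* By (1), $F'=z^\alpha h+F_++F_-$, where

$$F_+=z^\alpha h\Big[\sum_{j=0}^Ng_j\Big(\frac{2\vartheta z}d\Big)^j(1+\vartheta^2)^{N-j}-1\Big],\qquad F_-=z^\alpha h\,(1+\vartheta^2)^N\sum_{j>D}g_{-j}\Big(\frac Yz\Big)^j .\tag{2}$$

The bracket is a polynomial in $\vartheta$ with no constant term. So $F_+$ is a finite sum of terms covered by Lemma 4, with amplitudes

$$O\big(k^C(kd)^{-N}\big)=O(k^{C+13\ell}).$$

On $\mathcal A$ we have $F_-=O(k^C(d/R)^D)=O(k^{C-9\ell})$, and $EF_-$ obeys the same bound.

*Inside the tube.* The operator $Q$ preserves finite sums

$$\sum_{m\ge M,\ m'\ge0}c_{mm'}(t)(z-Y)^{\alpha+m}\zeta^{m'}.$$

Indeed, $\partial_t$ lowers $m$ by at most one, and $\partial_z^{-1}$ raises it by one. For $\rho\in\{d,R\}$, measure such a sum by the numbers $|c_{mm'}|\rho^{\alpha+m+m'}$, with time derivatives costing $k^2$. Since $|Y^{(j)}|\le dk^{2j}$, each application of $Q$ gains $(k\rho)^2$.

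The size of $F'$ is $O(k^C)$ for $\rho=d$, and $O(k^C(R/d)^N)=O(k^{C+13\ell})$ for $\rho=R$. Using (1) §3, we obtain on the real disc $r\le2R$

$$EF'=O(k^{C+13\ell}),\qquad P_bEF'=O(k^{C+13\ell}\varepsilon).\tag{3}$$

For $r'=|z-Y|\le2/\lambda'$ we obtain

$$EF'=O\big(k^C(\lambda'd)^{-M}\big)=O(k^{C-10\ell}).\tag{4}$$

For $r'\ge1/\lambda'$, derivatives in (3) and (4) cost at most $\lambda'^2$ in time and $\lambda'$ in space.

Treat $h^-$ in the same way, with $1-\alpha$ in place of $\alpha$, and apply the star. Since $Y$ is real, this gives the same new branch point. Let $W$ be the image under $\mathcal G$ of the sum of the two functions $EF'$. Let $V$ be the sum of the waves that Lemma 4 supplies for the two functions $F_+$. By Lemma 3 and (2),

$$W-v-V=O(k^{C-9\ell})\qquad\text{for }R\le r\le2R .\tag{5}$$

Define

$$u=\big(1-\chi(r/R)\big)(v+V)+\chi(r/R)\big(1-\chi(\lambda'r')\big)W .$$

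This is an $X_{n+1}$-function vanishing on $\mathcal T_{n+1}$. Every derivative costs at most $\lambda'^2=k^3$, so (5) §1 holds. Further,

$$Pu-Sf=\big(1-\chi(r/R)\big)PV+\chi(r/R)\big(1-\chi(\lambda'r')\big)PW+[P,\chi(r/R)](W-v-V)-[P,\chi(\lambda'r')]W .$$

By Lemma 4 and (3)–(5), each term is $O(k^{C-9\ell})$ in every norm $\|\cdot\|_{s,n+1}$ over $-1\le t\le T+1$.

Fix $\eta\in C_0^\infty(-1,T+1)$ equal to one on $[0,T]$, and put $f'=\eta(f-Pu)$. Then (2) §2 gives (4) §1. The Proposition is proved. ∎

## § 6 Examples of non-quantized flows

### 6.1 Passage to the limit

Take the constant $C$ of the Proposition to be an integer. Put $\ell_0=20C+100$ and $s_\ell=450\ell$. Starting from $f_0\in\mathcal F_0$, apply the Proposition repeatedly. This gives $Pu_n=f_n-f_{n+1}$. We begin with $\ell=\ell_0$ and increase $\ell$ slowly.

Observe that

$$k_1k_2\cdots k_n=(k_{n+1}/k_1)^{3/2}.\tag{1}$$

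Suppose one value $\ell\ge\ell_0$ is kept from some stage on. By (1) and (4) §1, for each $s\ge s_\ell$ and all large $n$,

$$\|f_n\|_{s,n}\le k_{n+1}^{-13.4\ell}\le k_{n+1}^{-13.2(\ell+1)} .$$

So after finitely many steps we can pass to $\ell+1$, at a stage where the following hold for the new value of $\ell$:

$$\|f_n\|_{s_\ell,n}\le k_{n+1}^{-13.2\ell},\qquad A_{\ell,s}\le k_{n+1}\quad(s\le s_\ell).\tag{2}$$

Conditions (2) persist while $\ell$ is unchanged, because

$$k_{n+1}^{1+C-22.2\ell}=k_{n+2}^{0.6(1+C)-13.32\ell}\le k_{n+2}^{-13.2\ell}.$$

In this way we obtain values $\ell_n\to\infty$. After the first increase, (2) and (5) §1 give

$$\|u_n\|_{H^s}\le k_{n+1}^{1+C+3s-0.2\ell_n}\le k_{n+1}^{-1}\qquad(s\le\ell_n/30).$$

Hence $u=\sum u_n$ converges in every $H^s$, and $Pu=f_0$ on $[0,T]$.

The terms before the first increase are summed using (1) and (4), (5) §1. The remaining terms can be made as small as we like in $H^3$ by postponing that increase. Thus

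$$\|u\|_{H^3}\le A\,k_1^{14\ell_0}\|f_0\|_{s_{\ell_0},0},\tag{3}$$

where $A$ depends only on $\alpha$ and $T$.

### 6.2 A vortex of arbitrary index

By reflection we may assume $\nu>0$. For $L\ge1$ the function

$$\Phi_L=L^{\nu/2+1}z^\nu(L+it)^{-\nu-1}\exp\Big(-\frac{|z|^2}{2(L+it)}\Big)$$

solves $P\Phi_L=0$ for $z\neq0$. Put

$$\Psi_0=\big(1-\chi(\lambda_0|z|)\big)\Phi_L,\qquad f_0=-\eta P\Psi_0,\qquad \Psi=\Psi_0+u .$$

Then $P\Psi=0$ on $[0,T]$.

Each partial sum of $\Psi_0+\sum u_n$ vanishes near the limit path. Its fields (1) §1 are therefore smooth on all of $[0,T]\times\mathbb R^2$ and zero near the path. By Sobolev embedding in the two half-planes, these fields converge uniformly with all derivatives. This proves (a). Mass and energy are finite, and mass is conserved, so $\Psi$ can be normalized once it is known to be nonzero.

For (b), fix $k_0$ and let $L\to\infty$. Then $\|f_0\|_{s,0}=O(L^{-\nu/2})$, so (3) gives $\sup|u|\to0$. On the circle $|z|=\sqrt L$ we have $|\Phi_L|\ge1/2$ for large $L$. There $\Psi/\Phi_L$ is single-valued and $|\Psi/\Phi_L-1|<1$. Hence $\Psi\ne0$ on the circle, and its phase increases by exactly $2\pi\nu$. For a single-valued wave function the increase would lie in $2\pi\mathbb Z$.

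For (c), take $L=1$ and let $k_0\to\infty$. Now

$$\|f_0\|_{s,0}\lesssim\lambda_0^{2-\nu}=k_1^{-0.9(\nu-2)}.$$

If $\nu>\nu_0=16\ell_0+2$, then (3) gives $u\to0$ in $H^3$. Also $\Psi_0\to\Phi_1$ in $H^3$. Thus $\varrho$ and $\vec J$ converge uniformly, and (b) holds on the unit circle. The Theorem is proved. ∎

### 6.3 The Dirac string

Multiply $\Psi$ by a normalized free Gaussian packet in $x_3$. This gives a smooth flow in $\mathbb R^3$ around the moving line $x_1=X_\infty(t)$, $x_2=0$. The multiplier $e^{2\pi i\nu}$ is the Aharonov–Bohm phase of a string whose flux, in the notation of [1], satisfies $q_eq_m/(2\pi\hbar)\equiv\nu\pmod1$. So the Dirac rule also does not follow from smoothness of the flow.

*Comment*

The motion of the vortex is essential. For a fixed or uniformly moving axis, as in the examples of [1], the regularity in the Theorem does exclude a non-integer index.

Indeed, let $X=0$ and $0<\alpha<1$, and let $P\Psi=0$ on $[0,T]$ with all derivatives in $L^2$. Repeated use of the angular Hardy inequality shows that $r^{-j}\Psi\in L^2$ for all $j$. Each angular mode has the Hankel representation

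$$\Psi_\gamma(t,r)=\int_0^\infty e^{-itp^2/2}J_{|\gamma|}(pr)\,\varphi_\gamma(p)\,p\,dp,$$

with $p^j\varphi_\gamma\in L^2(p\,dp)$ for all $j$. Its coefficient of $r^{|\gamma|}$ must vanish, so

$$\int_0^\infty e^{-itp^2/2}p^{|\gamma|+1}\varphi_\gamma(p)\,dp=0\qquad(0\le t\le T).$$

The integral is holomorphic for $\operatorname{Im}t<0$ and continuous up to the real axis. Hence it vanishes identically, and $\Psi=0$. Uniform motion reduces to this case by a Galilean transformation.

We do not decide whether a non-quantized smooth flow can have a smooth accelerated vortex path, or can exist for all $t\in\mathbb R$.

**References**

1. E. E. Perepelkin, B. I. Sadovnikov, N. G. Inozemtseva, Riemann surface and quantization, arXiv preprint (June 2016).
2. T. Takabayasi, Prog. Theor. Phys. 8 (1952) 143.
3. T. C. Wallstrom, Phys. Rev. A 49 (1994) 1613.
4. V. Hushwater, Comment on "Inequivalence between the Schrödinger equation and the Madelung hydrodynamic equations", arXiv:1005.2420.
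5. I. Schmelzer, An answer to the Wallstrom objection against Nelsonian stochastics, arXiv:1101.5774.
6. M. Reddiger, B. Poirier, Towards a mathematical theory of the Madelung equations, arXiv:2207.11367.
7. B. Khesin, K. Modin, Madelung hydrodynamics and Poisson geometry of wave functions, arXiv:2607.01024.
8. R. Lascar, C. Zuily, Duke Math. J. 49 (1982) 137.
9. S. Alinhac, M. S. Baouendi, Math. Z. 220 (1995) 561.
10. C. S. Morawetz, Proc. Roy. Soc. A 306 (1968) 291.
11. V. A. Kondrat'ev, Trudy Moskov. Mat. Obshch. 16 (1967) 209.
12. I. N. Vekua, *New Methods for Solving Elliptic Equations*, North-Holland, 1967.
13. J. Moser, Ann. Scuola Norm. Sup. Pisa 20 (1966) 265.
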